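\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{Equis}{The Equi-singular Deformation Theorem}
\newtheorem*{Marking}{The Marking Lemma}
\newtheorem*{Euler}{The Euler Lemma}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{example}[lem]{Example}
\newtheorem{attention}[lem]{\emph{\textbf{Attention}}}
\newtheorem{conv}[lem]{\emph{\textbf{Convention}}}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\pt}{\partial}
\newcommand{\val}{\mathit{val}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the \textit{Equi-singular
Deformation Theorem} of Kuo and Paunescu. Roots and critical points
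are followed by a counting argument and moved by one interpolation
formula; an \textit{Euler vector field} then restores the level sets.
The closing clause of the theorem, on critical values, is false as
printed. We give a counterexample and prove the corrected clause.
\end{abstract}

\title[An Euler Vector Field and Equi-singularity in $\mathcal{O}_2$]
{An Euler Vector Field\\ and Equi-singularity in $\mathcal{O}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A weighted homogeneous function is rescaled by its Euler vector field.
Hence a motion which preserves such a function up to a unit can be
corrected, along that field, into one which preserves it exactly. This
paper rests on the observation that \textit{every} germ in two
variables has a substitute for the Euler field, given by one formula.

We use it to reprove the main theorem of Kuo and Paunescu \cite{KP}.
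An almost Morse stable deformation $F(x,y,t)$ has a trivialization
which is real analytic off the $t$-axis, respects analytic arcs, and
follows the polar curves up to ``blurring''. The terms are recalled in
\S\ref{terms}, and the theorem is stated in \S\ref{statement}.

\smallskip

In \S\ref{marking} the roots and the blurred critical points are shown
to move holomorphically. In \S\ref{field} we write down the vector
field, and in \S\ref{proof} we read off the theorem from its flow. The
tools are Weierstrass preparation, the Newton-Puiseux Theorem, and the
analytic dependence of a flow on initial data and parameters.

Everything that \cite{KP} asserts in this theorem for almost Morse
stable deformations is proved in full. Its additional clause for Morse
stable ones needs a correction; see Attention\,\ref{correction} and
the Appendix.

\smallskip

The proof in \cite{KP} (outlined over $\R$ in \cite{KPreal}) first
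shows that the Newton polygons at the critical points are constant. It
attaches to each critical point a vector field of the type introduced
in \cite{Kuo}, and patches these fields. Each of them must then be
estimated near all the other critical points, by curve selection, horn
neighbourhoods, and a case-by-case expansion of denominators. Here the
order is reversed: \textit{we patch first, and correct only once}. A
single denominator has to be estimated, and the estimate comes from
the inequality $\RE(1-r)\geq 0$ for $|r|\leq 1$.

We know of no other proof of the theorem. The closest results are
those of Parusi\'nski \cite{Par}, who proves topological right
triviality of equisingular families using horn neighbourhoods, and of
Parusi\'nski and Paunescu \cite{PP}, who construct arc-wise analytic
trivializations of Zariski equisingular families.

\smallskip

Several ingredients are borrowed. The interpolation is Whitney's
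(\cite{Whitney}), and the idea of building its weights from symmetric
functions is from \cite{PP}. Lemma \ref{KL} is due to Kuo and Lu
\cite{KL}. From \cite{KP} come the recursive Tschirnhausen
transformations, the remark that a splitting root creates a critical
point, and the use of the substitution (\ref{chart}) to follow arcs.

\section{Blurred Infinitesimals And Stability}\label{terms}

The notions in this section are those of \cite{KP}, in lighter
notation.

Let $\F$ be the field of convergent fractional power series
$\alpha=\sum c_qy^q$, let $O(\alpha)$ be the order of $\alpha$, and let
$\M_1:=\{\alpha\mid O(\alpha)\geq1\}$. We give $\M_1$ the translation
invariant metric with
$$d(\alpha,0):=\sum 2^{-q}\,|c_q|/(1+|c_q|).$$
The \textit{conjugation} $\sigma$ sends $y^q$ to
$e^{2\pi\sqrt{-1}\,q}y^q$. Its orbits in $\M_1$ correspond to the
irreducible curve-germs $x=\alpha(y)$ not tangent to the $x$-axis.
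These are the \textit{infinitesimals}; they form the space $\C_*$.

\begin{conv}
By $I$ we denote a small disc about $0\in\C$, which may be shrunk
finitely many times. The symbol ``$+\cdots$'' stands for terms of
higher order in $y$.
\end{conv}

Fix $m\geq 1$ and
$$F(x,y,t)=F_t(x,y)=\sum_{i+j\geq m}c_{ij}(t)x^iy^j\in\C\{x,y,t\},
\qquad c_{m0}(0)\ne0.$$
Put $f:=F_0$ and $\phi_t(\xi):=F(\xi,y,t)$, $t\in I$. Counted with
multiplicity, $\phi_t$ has $m$ roots and $m-1$ \textit{critical points}
(roots of $\phi_t'$) of positive order. All of them lie in $\M_1$.

\begin{defi}
Fix $t$. The \textit{height} of $\alpha\in\M_1$ is
$h(\alpha):=\max O(\alpha-\zeta)$, over the roots $\zeta$ of $\phi_t$.
A root attaining the maximum is a \textit{nearest root}. The
\textit{class} of $\alpha$ is
$$[\alpha]:=\{\alpha\}\cup\{\beta\mid O(\beta-\alpha)>h(\alpha)\}.$$
Its \textit{canonical coordinate} is $\alpha$ with the terms of order
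$>h(\alpha)$ removed, and its \textit{Puiseux pairs} are those of this
series. Its \textit{value} is the leading term of $\phi_t(\alpha)$, and
$L:=O(\phi_t(\alpha))$; for a root these are $0$ and $\infty$.

Distinct classes $[\alpha]$, $[\beta]$ have \textit{contact order}
$O(\alpha-\beta)$; equal ones have contact order $\infty$. Two classes
are \textit{bar equivalent} if they are equal, or if both heights equal
the contact order. We call them \textit{tied} if they are bar
equivalent and have the same value.

A class is \textit{critical} if it contains critical points. Their
number, with multiplicity, is the \textit{multiplicity} of the class.
\end{defi}

\begin{defi}
The \textit{blurred space} $\C_{*/F_t}$ is the set of $\sigma$-orbits
of classes, with the quotient topology from $\M_1$. The disjoint union
of these sets over $t\in I$, with the quotient topology from
$\M_1\times I$, is $\C_*\times_FI$.

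An orbit takes its height and Puiseux pairs from its members, and is
critical if they are. Its multiplicity is the sum of theirs, and
$\val_{*/F_t}$ assigns to it the \textit{product} of their values. The
contact order of two orbits is the largest contact order of a member of
one with a member of the other. The orbits are bar equivalent if some
two such members are.
\end{defi}

\begin{defi}\label{stable}
We call $F$ \textit{almost Morse stable} if for every $t\in I$ there is
a bijection $\tau_t$, from the critical classes of $\phi_0$ to those of
$\phi_t$, which preserves $L$. We call $F$ \textit{Morse stable} if,
besides, $\tau_t$ takes tied pairs to tied pairs.
\end{defi}

This asks less than \cite{KP}, where $t$ may also be a fractional
power series and the $\tau_t$ must fit together into a homeomorphism.
Neither requirement will be needed.

\section{The Equi-singular Deformation Theorem}\label{statement}

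An \textit{arc} is a non-constant real analytic germ
$\rho:([0,\infty),0)\to(\C^2,0)$.

\begin{Equis}
Let $F$ be almost Morse stable. There is a homeomorphism
$H(x,y,t)=(H_t(x,y),t)$ of the germ $(\C^2\times I,0\times I)$, real
bi-analytic off $0\times I$, with the following properties.
\begin{enumerate}
\item $F_t\circ H_t=f$ for all $t\in I$.

\item The ratio $\|H_t(x,y)\|/\|(x,y)\|$ lies between two positive
constants.

\item For every arc $\rho$ there is an integer $k\geq1$ such that
$H_t(\rho(s^k))$ is real analytic in $(s,t)$.

\item Let the arc $\rho$ lie on a curve-germ representing
$A\in\C_{*/f}$. Then $H_t\circ\rho$ lies on a unique curve-germ in
$\C_*$, whose image $\eta_t(A)\in\C_{*/F_t}$ depends only on $A$ and
$t$. The map
$$\eta_*:\C_{*/f}\times I\to\C_*\times_FI,\qquad
(A,t)\mapsto(\eta_t(A),t),$$
is a homeomorphism. It preserves height, contact order, Puiseux pairs
and bar equivalence.

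\item If $A$ is critical, so is $\eta_t(A)$, with the same
multiplicity.
\end{enumerate}
If $F$ is Morse stable, we also have the following.
\begin{enumerate}
\setcounter{enumi}{5}
\item Let $A$, $A'$ be critical, and let some member of $A$ be tied to
some member of $A'$. Then the same is true of $\eta_t(A)$,
$\eta_t(A')$, and
\begin{equation}\label{values}
\val_{*/f}(A)=\val_{*/f}(A')\ \Longrightarrow\
\val_{*/F_t}(\eta_t(A))=\val_{*/F_t}(\eta_t(A')).
\end{equation}
\end{enumerate}
\end{Equis}

\begin{attention}\label{correction}
In \cite{KP}, (\ref{values}) is asserted for all bar equivalent
critical $A$, $A'$, as a direct consequence of Morse stability. But
Morse stability speaks only of tied pairs. For orbits of $r$ members,
equality of the products gives equality of the values only up to an
$r$-th root of unity. If $r=1$, the printed assertion follows from (6).
For $r=2$ it can fail, \textit{whatever $H$ is chosen}; see the
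Appendix.
\end{attention}

\section{Marking The Roots And Critical Points}\label{marking}

We write $y=Y^N$, and replace $N$ by a multiple whenever a new exponent
requires it.

\begin{lem}[\cite{KL}]\label{KL}
Fix $t$. Suppose $\phi_t(c+zy^q)=y^\lambda[P(z)+\cdots]$, where the
bracket is holomorphic in $(z,Y)$ near $(z_0,0)$ and $P$ is not
constant. Then the number of roots (resp.\ critical points) of the form
$c+z_0y^q+\cdots$, with multiplicity, is the order of vanishing of $P$
(resp.\ $P'$) at $z_0$.
\end{lem}

\begin{proof}
Apply Weierstrass preparation and the Newton-Puiseux Theorem to the
bracket, and to its $z$-derivative $y^{q-\lambda}\phi_t'(c+zy^q)$.
\end{proof}

\begin{lem}\label{count}
Let $P_t(z)$ be polynomials of constant positive degree, holomorphic in
$t$. Let $\nu(t)$ be the number of distinct zeros of $P_t'$ at which
$P_t\ne0$. Then $\nu(t)\geq\nu(0)$ for small $t$. If $\nu$ is constant,
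the distinct zeros of $P_tP_t'$ are holomorphic in $t$, with constant
multiplicities in $P_t$ and in $P_t'$.
\end{lem}

\begin{proof}
Each zero counted by $\nu(0)$ contributes at least one to $\nu(t)$, and
more if it splits. If an $r$-fold zero of $P_0$ splits into $l>1$
distinct zeros, these absorb only $r-l$ of the $r-1$ nearby zeros of
$P_t'$, so there is a further contribution. Hence equality allows no
splitting. A zero which does not split is a simple zero of a suitable
derivative, so it is holomorphic in $t$.
\end{proof}

\begin{Marking}
Let $F$ be almost Morse stable. There are holomorphic functions
$a_1,\dots,a_n$ of $(Y,t)$, regarded as series $a_j(t)\in\M_1$, such
that:
\begin{enumerate}
\item[(a)] For each $t\in I$, the $a_j(t)$ are the roots of $\phi_t$
and the canonical coordinates of its critical classes, each listed
once. The multiplicity $m_j\geq0$ of $a_j(t)$ as a root, and the
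critical multiplicity of $[a_j(t)]$, do not depend on $t$.

\item[(b)] For $i\ne j$, $a_i-a_j$ is $y^{h_{ij}}$ times a unit of
$\C\{Y,t\}$, where $h_{ij}\geq1$.

\item[(c)] $F=u\prod(x-a_j)^{m_j}$ with $u$ a unit, and $\sigma$
permutes the pairs $(a_j,m_j)$.
\end{enumerate}
\end{Marking}

\begin{proof}
By a \textit{cluster} of size $k\geq1$ we mean a family of sets
$\{\xi\mid O(\xi-c(t))>q\}$, with \textit{centre} $c$ holomorphic in
$(Y,t)$, such that near $(z,Y,t)=0$
\begin{equation}\label{cluster}
F(c+zy^q,y,t)=y^\lambda\cdot\mathit{unit}\cdot
(z^k+b_1z^{k-1}+\dots+b_k),\qquad b_i\in Y\,\C\{Y,t\}.
\end{equation}
By Lemma \ref{KL} it contains $k$ roots and $k-1$ critical points.
Replacing $c$ by $c-b_1y^q/k$ does not change the sets, so we always
arrange that $b_1=0$. If then all $b_i$ vanish identically, the cluster
is \textit{final}: it has no root or critical point other than $c$.

Otherwise let $e:=\min O(b_i)/i>0$, the orders being taken for generic
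$t$. Then
$$F(c+zy^{q+e},y,t)=y^{\lambda+ke}\,[P_t(z)+\cdots],$$
where $P_t$ has degree $k$ for all $t$. It has no term in $z^{k-1}$ and
is generically not a monomial, so it generically has at least two
distinct zeros. Call $\lambda+ke$ the \textit{level} of the cluster. By
Lemma \ref{KL}, the zeros of $P_t$ and $P_t'$ account for all the roots
and critical points in the cluster. If $P_t(z_0)\ne0$, the series
$c+z_0y^{q+e}+\cdots$ form one class, whose $L$ is the level. If
$P_t(z_0)=0$, they have larger $L$. Thus \textit{the cluster contains
exactly $\nu(t)$ critical classes whose $L$ is its level, and none with
smaller $L$.}

\smallskip

We proceed recursively. At each stage we have disjoint clusters
containing all the roots. We also have a list of \textit{recorded}
series, holomorphic in $(Y,t)$, one in each critical class outside the
clusters; these classes have constant $L$ and constant multiplicity. At
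the start the list is empty, and Weierstrass preparation of $F$ gives
one cluster, with $q=\lambda=0$ and $k=m$. There $O(b_i)\geq i$, so all
series constructed below lie in $\M_1$.

Let $\Lambda$ be the least level of the non-final clusters. The number
of critical classes with $L=\Lambda$ is a constant, coming from the
list, plus the sum of the $\nu(t)$ over the clusters of level $\Lambda$.
By hypothesis this number does not depend on $t$. By Lemma \ref{count}
each of these $\nu$ is therefore constant, and the distinct zeros
$z_l(t)$ of the corresponding $P_tP_t'$ are holomorphic, with constant
multiplicities.

Take one such cluster, and put $c_l:=c+z_l(t)y^{q+e}$. If
$P_t(z_l(t))\ne0$, record $c_l$. If $P_t(z_l(t))=0$, Weierstrass
preparation gives (\ref{cluster}) for $(c_l,q+e)$, the size being the
multiplicity of $z_l$ in $P_t$. Replace the old cluster by these new
ones. They are smaller, so after finitely many steps all clusters are
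final.

\smallskip

Let the $a_j$ be the final centres, and the recorded series truncated
to canonical coordinates. Then (a) holds. Any two of them descend from
distinct $c_l$, $c_{l'}$ of a single step, and are changed afterwards
only in higher order. So they differ by
$y^{q+e}[z_l(t)-z_{l'}(t)+\cdots]$, which gives (b). The factorization
in (c) follows from (a). Also by (a), $\sigma a_j(t)$ equals some
$a_i(t)$ for each $t$, with $m_i=m_j$. By the identity theorem one $i$
serves for all $t$.
\end{proof}

\begin{example}
Take the two test families of \cite{KP}. For $x^3-y^4-3t^2xy^{2d}$,
$d\geq2$, we find $P_t=z^3-1$. The $a_j$ are the three roots and $0$;
the polars $\pm ty^d$ both belong to the class $[0]$. For
$x^4-t^2x^2y^2+y^4$ the count $\nu$ jumps from $1$ to $3$, and the
hypothesis fails.
\end{example}

\section{The Trivialization Vector Field}\label{field}

We work in a small closed polydisc $\CN$ in $(x,Y,t)$-space, with
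$t$-factor $\bar I$. The \textit{axis} is $x=Y=0$. Put
$$\ell_j:=x-a_j,\qquad w_j:=1/\ell_j,\qquad
[w]:=[w_1:\dots:w_n]\in\C P^{n-1}.$$

\begin{defi}
Consider complex functions on $\CN-\{Y\ell_1\cdots\ell_n=0\}$. The
\textit{tame} ones form the smallest ring which contains the functions
holomorphic on $\CN$, the functions $\chi([w])$ with $\chi$ real
analytic on $\C P^{n-1}$, and the reciprocal of each member that is
bounded away from $0$.

A vector field $V$, a combination of $\pt_x$, $\pt_Y$, $\pt_t$, is
\textit{tame} if $Vt$, $V\log y$ and all $V\log\ell_j$ are tame. Here
$V\log g$ means $Vg/g$.
\end{defi}

The following property holds for the generators and survives the
permitted operations.

\smallskip

\noindent(T) \textit{A tame function is bounded. It extends real
analytically wherever $[w]$ extends holomorphically, and this remains
true after a holomorphic substitution.}

\smallskip

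If $V$ is tame, so are the functions $VY$ and
$Vx=Va_1+\ell_1V\log\ell_1$. Hence so is
$V\log F=V\log u+\sum m_jV\log\ell_j$.

\medskip

\textit{Step One. Interpolation.} By Newton's identities, the power
sums $g_k:=\sum_jw_j^k$, $1\leq k\leq n$, have no common zero except
$w=0$. With $d_k:=n!/k$, put
$$\Omega:=\sum_k|g_k|^{2d_k},\qquad
p_j:=\frac1\Omega\sum_k|g_k|^{2d_k-2}\,\bar g_k\,w_j^k.$$
Then $\sum p_j=1$. The functions $p_j$, $p_jw_i/w_j$ and
$w_i\bar w_j/\Omega^{1/n!}$ are real analytic on $\C^n-\{0\}$ and
invariant under complex scaling of $w$. So they are tame.

For $D=\pt_t$, and for $D=y\pt_y=N^{-1}Y\pt_Y$, define
$$\widetilde D:=D+\sum_jp_j\,(Da_j)\,\pt_x.$$
Since $w_i(a_j-a_i)=1-w_i/w_j$, we have
$$\widetilde D\log\ell_i=w_i\sum_jp_j\,D(a_j-a_i)
=\sum_{j\ne i}p_j\Big(1-\frac{w_i}{w_j}\Big)D\log(a_j-a_i).$$
By (b), $D\log(a_j-a_i)$ is holomorphic. \textit{Hence both fields
$\widetilde D$ are tame.}

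\medskip

\textit{Step Two. The Euler field.} For a constant $\kappa>0$, put
$$S:=\sum m_jw_j,\qquad
E:=\widetilde{y\pt_y}+\kappa\,\Omega^{-1/n!}\,\bar S\,\pt_x.$$
The second summand sends $\log\ell_i$ to
$\kappa w_i\bar S/\Omega^{1/n!}$, so $E$ is tame.

\begin{Euler}
If $\kappa$ is large and $\CN$ is small, then $\RE(E\log F)\geq m/2$.
\end{Euler}

\begin{proof}
Write $D=y\pt_y$. At a given point, number the $a_j$ so that $|w_1|$ is
largest. Put $r_j:=w_j/w_1$ and $\mu:=\sum m_jr_j=S/w_1$. From
$\ell_j=\ell_1+(a_1-a_j)$ and (b),
$$\widetilde D\log\ell_j=r_j\,\widetilde D\log\ell_1
+(1-r_j)\,(h_{1j}+o(1)),\qquad j\ne1,$$
where $o(1)$ tends to $0$ uniformly as $(x,Y)\to0$. Now $|r_j|\leq1$
and $h_{1j}\geq1$, so $h_{1j}\RE(1-r_j)\geq\RE(1-r_j)$. Summing with
the weights $m_j$, and recalling that $r_1=1$,
$$\RE\sum m_j\widetilde D\log\ell_j\ \geq\
\RE(\mu\,\widetilde D\log\ell_1)+m-\RE\mu+o(1)\ \geq\
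m-C_1|\mu|+o(1).$$
The second summand of $E$ contributes
$\kappa|S|^2/\Omega^{1/n!}\geq\kappa C_2|\mu|^2$. The constants
$C_1,C_2>0$ depend neither on the point nor on $\kappa$. Finally
$E\log u=o(1)$, because $Et=0$, while $Ey=y$ and
$Ex=Da_1+\ell_1E\log\ell_1$ are $o(1)$. Taking $\kappa\geq C_1^2/(mC_2)$
we obtain
\[
\RE(E\log F)\geq m-C_1|\mu|+\kappa C_2|\mu|^2+o(1)\geq 3m/4+o(1).
\qedhere
\]
\end{proof}

Thus $1/(E\log F)$ is tame, and so is our \textit{trivialization vector
field}
\begin{equation}\label{v}
v:=\widetilde{\pt_t}-\frac{\widetilde{\pt_t}\log F}{E\log F}\,E.
\end{equation}
Clearly $vt=1$ and $vF=0$.

\begin{lem}\label{descends}
The field $v$ extends real analytically off the axis. It descends to a
field in $(x,y,t)$-space which is real analytic off $x=y=0$.
\end{lem}

\begin{proof}
Off the axis at most one $\ell_j$ vanishes, by (b). So $[w]$ is
holomorphic there, and (T) applies. Next, $v$ is built from $F$ and its
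derivatives, from $g_k$, $S$, $\sum_jw_j^kDa_j$, and from complex
conjugates. By (c) these are invariant under $\sigma$. So $v$ descends,
and is real analytic where $y\ne0$. Near a point with $y=0\ne x$, the
functions just listed are holomorphic in $(x,Y,t)$ and invariant, hence
holomorphic in $(x,y,t)$. The denominators $\Omega$, $F$, $E\log F$ do
not vanish there.
\end{proof}

\begin{rem}
The power sums are needed only in this last step. The more obvious
denominator $\sum|w_j|^2$ need not be analytic along $y=0$: for
$a_j=\pm y^{3/2}$ it equals $2(|x|^2+|y|^3)/|x^2-y^3|^2$.
\end{rem}

\section{Proof Of The Equi-singular Deformation Theorem}\label{proof}

For $t,t'\in I$, let $H_{t,t'}$ be the time-one map of the field
$(t'-t)v$, started in the plane with parameter $t$. It ends in the plane
with parameter $t'$. Since $v\log y$ and $v\log\ell_j$ are bounded,
there is a constant $K>1$ such that along every trajectory
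\begin{equation}\label{K}
\text{\textit{each of $|y|,|\ell_1|,\dots,|\ell_n|$ changes by a factor
between $K^{-1}$ and $K$.}}
\end{equation}

Now $\|(x,y)\|$ is comparable to $|y|+|\ell_1|$. So a trajectory
starting near the axis neither reaches it nor leaves $\CN$. By Lemma
\ref{descends}, $H_{t,t'}(x,y)$ is real analytic in all its variables
for small $(x,y)\ne0$. It extends continuously by $H_{t,t'}(0):=0$, and
its inverse is $H_{t',t}$. Put $H_t:=H_{0,t}$. Then $H$ is a
homeomorphism, real bi-analytic off $0\times I$. \textit{Property (1)
follows from $vF=0$, and (2) from (\ref{K}).}

\medskip

\textit{Next we look at the flow in a chart.} Fix $j$ and a rational
$q>0$. Enlarge $N$ so that $Nq$ is an integer; this changes neither $H$
nor $K$. Substitute
\begin{equation}\label{chart}
x=a_j(Y,t)+zy^q.
\end{equation}
For $i=j$, and for those $i$ with $h_{ij}\geq q$, let $z_i(t)$ be the
coefficient of $y^q$ in $a_i-a_j$. Call these numbers \textit{marked}.
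By (b), two of them agree either for all $t$ or for none, and $z_j=0$.

For such $i$, the function $y^{-q}\ell_i$ is holomorphic and equals
$z-z_i(t)$ on $Y=0$. For the other $i$, the function $y^qw_i$ is
holomorphic near $Y=0$. Also $y^qw_j=1/z$. Hence $[w]=[y^qw]$ is
holomorphic near each point $(z,0,t)$ with $z$ unmarked. We have
$$vz=z\,(v\log\ell_j-q\,v\log y),\qquad vY=N^{-1}Y\,v\log y.$$
By (T), \textit{the field $v$ is real analytic in $(z,Y,t)$ near these
points, and is tangent to $Y=0$.}

The bound on $v\log(y^{-q}\ell_i)$ persists on $Y=0$ by continuity. So
along a trajectory in $Y=0$, each $|z-z_i|$ changes by a factor between
$K^{-1-q}$ and $K^{1+q}$. The trajectory therefore stays bounded, keeps
away from the marked points, and exists up to time one. Let
$\theta=\theta^{j,q}_{t,t'}$ be the time-one map on $Y=0$, extended to
$\C$ by $\theta(z_i(t)):=z_i(t')$. The same bound shows that
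\begin{equation}\label{theta}
\theta(z)\ \text{\textit{is continuous in}}\ (z,t,t'),\qquad
|\theta(z)|\leq K^{1+q}|z|.
\end{equation}

\medskip

\textit{We prove (3), for every $H_{t,t'}$.} Let $\rho$ be an arc; then
$\rho(s^N)$ lifts to an arc in $(x,Y)$-space. The hypersurfaces $Y=0$
and $\ell_j=0$ of $\CN$ are invariant by (\ref{K}), and $[w]$ is constant
on each of them, off the axis. Hence tame functions restrict there to
bounded holomorphic functions, and the restriction of $v$ is holomorphic
even at the axis. This settles the arcs contained in these
hypersurfaces.

An arc not contained in $y=0$, with a continuous choice of $\arg y$,
satisfies $x=\alpha(y)$ for a unique $\alpha\in\F$ of positive order. We
say it \textit{lies on} $\alpha$. In the remaining case $\alpha$ is none
of the $a_j(t)$. Choose $j$ with $q:=O(\alpha-a_j(t))$ maximal. Then
$\alpha=a_j(t)+zy^q+\cdots$ with $z$ unmarked, and $\rho(s^N)$ lifts to
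an analytic arc in the chart (\ref{chart}), starting at $(z,0,t)$. For
every $t'\in I$, the trajectory of this point stays where $v$ is
analytic. Analytic dependence on initial data and parameters gives (3).

\medskip

\textit{We prove (4) and (5).} Let $\rho$ lie on $\alpha\in\M_1$. Carry
the choice of $\arg y$ along the flow. By (3), $H_{t,t'}\circ\rho$ lies
on a series $\alpha'$, and hence on a unique irreducible curve-germ.
Along $\rho$, the quotient $\log|\ell_i|/\log|y|$ tends to
$O(\alpha-a_i(t))$. So (\ref{K}) gives
\begin{equation}\label{contact}
O(\alpha'-a_i(t'))=O(\alpha-a_i(t)),\qquad 1\leq i\leq n.
\end{equation}
In particular $\alpha'\in\M_1$, the height is preserved, and
$\alpha=a_i(t)$ gives $\alpha'=a_i(t')$.

Suppose $\alpha$ is not a root. Let $a_j(t)$ be a nearest root, and
$q:=h(\alpha)$. Then
\begin{equation}\label{eta}
\alpha=a_j(t)+zy^q+\cdots\quad\Longrightarrow\quad
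\alpha'=a_j(t')+\theta^{j,q}_{t,t'}(z)\,y^q+\cdots.
\end{equation}
For unmarked $z$ this is seen in the chart; for marked $z$ it follows
from (\ref{contact}). As $h(\alpha')=q$, the class of $\alpha'$ depends
only on the class of $\alpha$. We denote it by $\eta_{t,t'}[\alpha]$.

The map $\eta_{t,t'}$ has inverse $\eta_{t',t}$. It commutes with
$\sigma$, as one sees by changing $\arg y$ by $2\pi$. It sends $[a_j(t)]$
to $[a_j(t')]$, so by (a) it preserves critical classes and their
multiplicities.

For distinct classes $[\alpha]$, $[\beta]$ we have
$$O(\alpha-\beta)=\max_\zeta\,\min\{O(\alpha-\zeta),\,O(\beta-\zeta)\},$$
where $\zeta$ runs over the roots. Indeed ``$\geq$'' is clear, and a root
nearest to $\alpha$ gives equality, since $O(\alpha-\beta)\leq h(\alpha)$.
By (\ref{contact}), contact order is therefore preserved, and with it
bar equivalence. The characteristic exponents of a canonical coordinate
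$\alpha$ are the finite numbers among the $O(\alpha-\sigma^k\alpha)$.
These are the contact orders of $[\alpha]$ with its other conjugates, so
the Puiseux pairs are preserved too.

Let $\eta_t$ be the map induced by $\eta_{0,t}$ on $\sigma$-orbits. We
have proved (5), and all of (4) except continuity.

\medskip

\textit{We show that $\eta_*$ and its inverse are continuous.} Both
spaces are quotients of the metric space $\M_1\times I$; for
$\C_{*/f}\times I$ this holds because $I$ is locally compact. So let
$(\alpha_k,t_k,t_k')\to(\alpha,t,t')$. It suffices to find, along a
subsequence, members $\beta_k$ of $\eta_{t_k,t_k'}[\alpha_k]$ converging
to a member of $\eta_{t,t'}[\alpha]$. Note that convergence in $\M_1$
implies convergence of each coefficient, and that $a_j(t)\in\M_1$ is
continuous in $t$.

Let $a_j(t)$ be a root nearest to $\alpha$. For large $k$, the root
$a_j(t_k)$ is nearest to $\alpha_k$. Otherwise some other root $a_i$
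would satisfy $O(\alpha_k-a_i(t_k))>h_{ij}$ infinitely often. Then
$O(\alpha-a_i(t))>h_{ij}$, and $a_i(t)$ would be nearer to $\alpha$ than
$a_j(t)$ is.

Let $q$, $q_k$ be the heights of $\alpha$, $\alpha_k$, and write
$$\alpha=a_j(t)+zy^q+\cdots,\qquad
\alpha_k=a_j(t_k)+z_ky^{q_k}+\cdots,$$
reading $y^\infty$ as $0$. Let $z'$, $z_k'$ be the images of $z$, $z_k$
given by (\ref{eta}). For large $k$ we have $q_k\leq q$, because $z\ne0$
when $q$ is finite. On a subsequence one of two cases occurs.

If $q_k=q$, take $\beta_k:=a_j(t_k')+z_k'y^q$. When $q$ is finite,
$z_k\to z$, so $z_k'\to z'$ by (\ref{theta}).

If $q_k<q$, take $\beta_k:=a_j(t_k')+z_k'y^{q_k}+z'y^q$. We may assume
that $q_k$ tends to $\infty$ or is bounded. In the bounded case
$z_k\to0$, because $z_ky^{q_k}\to0$ in $\M_1$, and so $z_k'\to0$ by
(\ref{theta}). Either way $z_k'y^{q_k}\to0$.

In both cases $\beta_k\to a_j(t')+z'y^q$, as required. This completes
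(4).

\medskip

\textit{Finally we prove (6), again by counting.} The critical classes
are the $[a_j(t)]$, with $j$ in a fixed set. Whether two of them are bar
equivalent does not depend on $t$. By (b) and (c), the value of
$[a_j(t)]$ is a fixed power of $y$ times a continuous function of $t$.
So, for $I$ small, a pair which is not tied at $0$ is not tied at $t$.
Morse stability provides at least as many tied pairs at $t$ as at $0$.
\textit{Hence every tied pair stays tied.}

Let $A$, $A'$ be as in (6), with $\val_{*/f}(A)=\val_{*/f}(A')$. If this
is $0$, they consist of roots, and so do their images. If not, comparing
orders shows that $A$ and $A'$ have the same number $r$ of members. So do
their images. Both sides of the conclusion of (\ref{values}) then equal
$\prod_{k=1}^r\sigma^k\omega$, where $\omega$ is the common value of the
tied pair at $t$. The theorem is proved. \qed

\section{Appendix. A Counterexample}

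We show that (\ref{values}) can fail for bar equivalent critical orbits
with no tied members. Take
$$F:=(x^2-3y^3)^3-3y^6(x^2-3y^3)+ty^9,\qquad
F_x=6x(x^2-2y^3)(x^2-4y^3).$$
The critical points do not move. They are $0$, $\pm\sqrt2\,y^{3/2}$ and
$\pm2y^{3/2}$, where $\phi_t$ equals, respectively,
$$(t-18)y^9,\qquad (t+2)y^9,\qquad (t-2)y^9.$$
They give five bar equivalent classes, of height $3/2$, with $L=9$. The
only ties between distinct classes are those between conjugates, and
these persist. The same holds when $t$ is a small fractional power
series. Hence $F$ is Morse stable, also in the sense of \cite{KP}, with
$\tau_t$ the identity.

There are three critical orbits, on which $\val_{*/F_t}$ equals
$$(t-18)y^9,\qquad (t+2)^2y^{18},\qquad (t-2)^2y^{18}.$$
The last two agree at $t=0$, whereas all three are distinct for small
$t\ne0$. So no injective $\eta_t$ with property (5) satisfies
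(\ref{values}) for the last two orbits.

\begin{thebibliography}{9}

\bibitem{Kuo} T.-C. Kuo, \emph{On $C^0$-sufficiency of jets of potential
functions}, Topology, {\bf 8} (1969), 167--171.

\bibitem{KL} T.-C. Kuo and Y.C. Lu, \emph{On analytic function germs of
two complex variables}, Topology, {\bf 16} (1977), 299--310.

\bibitem{KPreal} T.-C. Kuo and L. Paunescu, \emph{Equisingularity in
$\R^2$ as Morse stability in infinitesimal calculus}, Proc. Japan Acad.
Ser. A Math. Sci., {\bf 81} (2005), 115--120.

\bibitem{KP} T.-C. Kuo and L. Paunescu, \emph{Enriched Riemann sphere,
Morse stability and equi-singularity in $\mathcal{O}_2$},
arXiv:0907.0105 (2009).

\bibitem{Par} A. Parusi\'nski, \emph{A criterion for topological
equivalence of two variable complex analytic function germs},
arXiv:0804.0142 (2008).

\bibitem{PP} A. Parusi\'nski and L. Paunescu, \emph{Arc-wise analytic
stratification, Whitney fibering conjecture and Zariski
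equisingularity}, Adv. Math., {\bf 309} (2017), 254--305;
arXiv:1503.00130.

\bibitem{Whitney} H. Whitney, \emph{Local properties of analytic
varieties}, in Differential and Combinatorial Topology, Princeton Univ.
Press, 1965, 205--244.

\end{thebibliography}

\end{document}
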